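# Global triviality of the polar decomposition bundles for perturbations by operator ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiumiento and Massey proved that the modulus and the polar factor are locally trivial real analytic bundles on the manifolds of ideal perturbations of a closed range operator. We determine exactly when these bundles are globally trivial and when they have global sections. The result holds for every symmetrically normed ideal, and all the trivializations are real analytic.

## 1. Introduction

Let $H$ be a separable infinite-dimensional complex Hilbert space, and let $\mathfrak S$ be any symmetrically normed ideal on $H$, possibly non-separable. We write $\mathfrak S_{sa}$ for its self-adjoint part, $\mathfrak S_p$ for the Schatten classes and $\mathcal K$ for the compact operators. The inclusions $\mathfrak S_1\subset\mathfrak S\subset\mathcal K$ are continuous.

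For orthogonal projections with compact difference, the essential codimension $[P:Q]$ is the index of $Q:\operatorname{ran}P\to\operatorname{ran}Q$. It satisfies $[P:R]=[P:Q]+[Q:R]$ and $[1-P:1-Q]=-[P:Q]$.

Write $B=V_B|B|$ for the polar decomposition. For a closed range operator $A$, put
$$\mathcal C_k(A)=\{B\in A+\mathfrak S:\ \operatorname{ran}B\text{ closed},\ [P_{\ker B}:P_{\ker A}]=k\},$$
and assume that this set is nonempty. Let $\mathcal P_k(|A|)$ be the set of positive operators in $\mathcal C_k(|A|)$, and $\mathcal V_k(V_A)$ the set of partial isometries in $\mathcal C_k(V_A)$.

### Previous results

The best previous result is due to Chiumiento and Massey [CM], building on [Ch, CMM]. These three sets are real analytic submanifolds of the corresponding cosets of $\mathfrak S$, the Moore–Penrose inverse $\mathcal C_k(A)\to\mathcal C_k(A^\dagger)$ is real bianalytic, and
$$\alpha:\mathcal C_k(A)\to\mathcal P_k(|A|),\ B\mapsto|B|,\qquad v:\mathcal C_k(A)\to\mathcal V_k(V_A),\ B\mapsto V_B$$
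are *locally* trivial real analytic fibre bundles. Their global structure is not addressed there.

Three general theorems bear on the global question.

- Kuiper [Ku] proved that infinite-dimensional Hilbert bundles are topologically trivial.
- Patyi and Simon [PS] proved that a topologically trivial real analytic *vector* bundle is analytically trivial, if its base is a closed split submanifold of an open set in a Banach space with an unconditional basis. This applies to $\mathfrak S_2$, but $\mathfrak S_p$ has no unconditional basis for $p\ne2$ [GL].
- Dobrowolski [Do] proved that the unit sphere of $H$ is real analytically isomorphic to $H$.

### The new result

The numbers
$$n=\dim\ker B,\qquad r=\dim\operatorname{ran}B,\qquad m=\dim(\operatorname{ran}B)^\perp$$
are constant for $B\in\mathcal C_k(A)$ (see Section 2). From now on, "analytic" means real analytic.

**Theorem.** *The following hold for every $\mathfrak S$, $A$ and $k$.*

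**(A)** *The bundle $v$ is analytically isomorphic to a real Banach vector bundle. It is analytically trivial if and only if it is topologically trivial, if and only if*
$$r\in\{0,1,\infty\}.$$
*The fibre in these cases is $\{0\}$, $\mathbb R$ and $\mathfrak S_{sa}$, respectively.*

**(B)** *The bundle $\alpha$ has a global analytic section if and only if it has a global continuous section, if and only if $n\le m$.*

**(C)** *The bundle $\alpha$ is analytically trivial if and only if it is fibre homotopy trivial, if and only if*
$$n=0,\qquad\text{or}\qquad m=\infty,\qquad\text{or}\qquad n=m=1.$$

**(D)** *If $m=\infty$, the fibre of $\alpha$ is analytically isomorphic to a Banach space. This space is $\{0\}$ if $r=0$, real $\ell^2$ if $0<r<\infty$, and $\mathfrak S_{sa}\oplus\mathfrak S$ if $r=\infty$. If $m<\infty$, the fibre is not contractible.*

Thus the local trivializations of [CM] can be replaced by global analytic ones whenever topology permits, and we identify all those cases.

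For example, if $A=1$ then $n=m=k$. In this case $v$ is always trivial and $\alpha$ always has a section, but $\alpha$ is trivial only for $k=0,1$. If $A$ is the backward shift, $\alpha$ has no continuous section for any $k$.

To my knowledge this classification is new. It overlaps with the general theorems as follows. Once the relevant vector bundles have been identified, their analytic triviality for $\mathfrak S=\mathfrak S_2$ or for $r<\infty$ could be reduced to topology by [PS]. The case $r=1$ of (D) is the theorem of [Do]. Our constructions are direct and use neither result.

## 2. Reduction to a Grassmannian

A map defined on a subset of a real Banach affine space is called *analytic* if it is locally the restriction of an analytic map on an open set. Such maps are closed under composition. On split submanifolds, including those above and the fibres of $\alpha$ and $v$ [CM], this is the usual notion.

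A map is *norm-analytic* if it is analytic into the bounded operators, and *$\mathfrak S$-analytic* if it is analytic into a coset of $\mathfrak S$. Sums, products and adjoints preserve both properties. The product of a norm-analytic map and an analytic map into $\mathfrak S$ itself is analytic into $\mathfrak S$.

**Lemma 1.**

(a) *Suppose $T'-T\in\mathfrak S$ and $f$ is holomorphic near both spectra. Then $f(T')-f(T)\in\mathfrak S$. Moreover, $X\mapsto f(X)$ is $\mathfrak S$-analytic near $T$ in $T+\mathfrak S$.*

(b) *Let $f$ be analytic on $(0,\infty)$, and set $f(0)=0$. For a positive closed range operator $C_0$, the map $C\mapsto f(C)$ is analytic from $\mathcal P_k(C_0)$ into $f(C_0)+\mathfrak S$.*

*Proof.* (a) We have
$$f(T')-f(T)=\frac1{2\pi i}\oint f(z)(z-T')^{-1}(T'-T)(z-T)^{-1}\,dz,$$
and the integrand is continuous in $\mathfrak S$. For small $T'-T$, the Neumann series for $(z-T')^{-1}$ turns this into a power series converging in $\mathfrak S$.

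(b) Every set $\{0\}\cup[a,b]$ with $a>0$ has a complex neighbourhood to which $f$ extends holomorphically, with value $0$ near $0$. By (a), it suffices to show that $\gamma(C)=\inf(\operatorname{spec}C\setminus\{0\})$ is locally bounded below on $\mathcal P_k(C_0)$.

Let $C,C'$ in this set have support projections $Q,Q'$, and suppose $c=\gamma(C)-\|C-C'\|>0$. Then $\|C'\xi\|\ge c\|\xi\|$ on $\operatorname{ran}Q$. Hence $Q':\operatorname{ran}Q\to\operatorname{ran}Q'$ is injective. It has index zero, so it is onto. Since $\|C'Q'\xi\|\ge c\|Q'\xi\|$ for $\xi\in\operatorname{ran}Q$, we get $\gamma(C')\ge c$. ∎

Apply (b) to $B^*B$. It follows that $|B|$, $\log|B|$ (with $\log0=0$), $V_B$ and $Q_B=V_B^*V_B$ are $\mathfrak S$-analytic on $\mathcal C_k(A)$. Each differs from its value at $A$ by an element of $\mathfrak S$. Moreover,
$$[V_BV_B^*:V_AV_A^*]=\operatorname{ind}\big(V_A^*V_B:\operatorname{ran}Q_B\to\operatorname{ran}Q_A\big)=[Q_B:Q_A]=-k.$$
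So $n,r,m$ are obtained from the corresponding numbers for $A$ by adding $k,-k,k$.

By additivity of the essential codimension, we may replace $A$ by a point of $\mathcal C_k(A)$ and **assume $k=0$**. Write $\mathcal C,\mathcal P,\mathcal V$ for the three manifolds. Put $V_0=V_A$, $Q_0=Q_A$, $L=\log|A|$, and
$$\mathcal G=\{Q\in Q_0+\mathfrak S:\ Q=Q^*=Q^2,\ [Q:Q_0]=0\},$$
$$\mathcal E=\{(Q,X):Q\in\mathcal G,\ X\in Q\mathfrak S_{sa}Q\},\qquad q:\mathcal V\to\mathcal G,\quad q(V)=V^*V.$$

For projections $Q$ near a fixed projection $Q_1$, the standard unitary
$$U_Q=\big(QQ_1+(1-Q)(1-Q_1)\big)\big(1-(Q-Q_1)^2\big)^{-1/2}$$
is norm-analytic and satisfies $Q=U_QQ_1U_Q^*$ [Ka, Ch. I]. Thus $\mathcal E\to\mathcal G$ is an analytic vector bundle. The same formula gives:

**(F)** A norm-analytic family of finite rank projections is analytic into $\mathfrak S_1$.

**Lemma 2.** *The bundle $v$ is analytically isomorphic to $q^*\mathcal E$. Each of $\alpha$ and $q$ is an analytic pullback of the other.*

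*Proof.* With $Q=V^*V$, the maps
$$(V,X)\mapsto V\exp(QLQ+X),\qquad B\mapsto(V_B,\ \log|B|-Q_BLQ_B)$$
are mutually inverse between $q^*\mathcal E$ and $\mathcal C$. They are well defined and analytic by Lemma 1, since $QLQ-L=QLQ-Q_0LQ_0\in\mathfrak S$.

Likewise, $B\mapsto(V_B,|B|)$ identifies $\mathcal C$ with $\{(V,C)\in\mathcal V\times\mathcal P:q(V)=Q_C\}$, the inverse being $(V,C)\mapsto VC$. So $\alpha$ is the pullback of $q$ along $C\mapsto Q_C$. This map has the analytic section $Q\mapsto Q\exp(QLQ)$, along which $\alpha$ pulls back to $q$. ∎

It therefore suffices to prove (B), (C) and (D) for $q$.

## 3. Global analytic frames

The first lemma is the Eilenberg swindle with analytic parameters.

**Lemma 3.** *Let $\Pi_p$ be a norm-analytic family of orthogonal projections on a separable real or complex Hilbert space $\mathcal H$. Suppose $T_p:\ell^2\to\mathcal H$ is norm-analytic, and each $T_p$ is bounded below with range in $\operatorname{ran}\Pi_p$. Then there is a norm-analytic family of isometries $W_p:\ell^2\to\mathcal H$ with $W_pW_p^*=\Pi_p$.*

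*Proof.* Replacing $T$ by $T(T^*T)^{-1/2}$, we may assume $T$ is isometric. Put $R=\Pi-TT^*$, and identify $\ell^2$ with $\bigoplus_{j\ge1}\mathcal H$. The map
$$(x_j)_j\mapsto\Big(Rx_1,\ \big((1-R)x_j+Rx_{j+1}\big)_j\Big)$$
is unitary from $\ell^2$ onto $\operatorname{ran}R\oplus\ell^2$. Hence we may take
$$W(x_j)_j=Rx_1+T\big((1-R)x_j+Rx_{j+1}\big)_j.\qquad∎$$

The next lemma replaces partitions of unity. Let $(e_i)_{i\ge1}$ be an orthonormal basis of a complex Hilbert space, and let $E_i$ project onto the closed span of $e_i,e_{i+1},\dots$.

**Lemma 4.** *The series*
$$\phi(K)=\sum_{i\ge1}\big\langle(2^{10}E_iKE_i)^ie_i,e_i\big\rangle$$
*defines a holomorphic function on the space of all compact operators. If $K$ is compact and $0\le K\le1$, there is a positive integer $N\le1+\phi(K)$ with $\|E_NKE_N\|<1/2$.*

*Proof.* For compact $K_0$ we have $\|E_iK_0E_i\|\le2^{-12}$ for all large $i$. For these $i$, the $i$th term is bounded by $2^{-i}$ on the ball $\|K-K_0\|<2^{-12}$. So $\phi$ is a locally uniform limit of polynomials, hence holomorphic.

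Let $0\le K\le1$, so that all terms are nonnegative. Put $a_i=\|E_iKE_i\|$ and $b_i=\frac14+2^{-i-1}$. If $a_i<b_i$ for all $i$, take $N=1$.

Otherwise, since $a_i\to0$, there is a largest $i$ with $a_i\ge b_i$. Take $N=i+1$. Then $a_N<1/2$ and $a_i-a_{i+1}>2^{-i-2}$. Let $ce_i+x$, with $x\in\operatorname{ran}E_{i+1}$, be a unit eigenvector of $E_iKE_i$ for the eigenvalue $a_i$. Then
$$\sqrt{a_i}=\|K^{1/2}(ce_i+x)\|\le|c|+\sqrt{a_{i+1}},$$
so $|c|\ge(a_i-a_{i+1})/2\ge2^{-i-3}$. By the spectral theorem,
$$\phi(K)\ge(2^{10}a_i)^i|c|^2\ge2^{6(i-1)}\ge i=N-1.\qquad∎$$

**Proposition 5.** *Let $P_0$ be a projection of infinite rank. On the set of all projections $P\in P_0+\mathcal K$ there is a norm-analytic family of isometries $W_P:H\to H$ with $W_PW_P^*=P$.*

*Proof.* Identify $\operatorname{ran}P_0$ with $\ell^2(\mathbb N_0)\otimes\ell^2$, and let $(e_i)$ enumerate the product basis. For $s\in\mathbb R$, put
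$$u_s=(1+s^2)^{-1/2}(\rho^j)_{j\ge0},\qquad\rho=s(1+s^2)^{-1/2}.$$
This unit vector depends analytically on $s$. If $\|x\|=1$, every coordinate of $u_s\otimes x$ has modulus at most $(1+s^2)^{-1/2}$.

The operator $K=P_0(1-P)|_{\operatorname{ran}P_0}$ is compact, and $0\le K\le1$. Put $s=s(P)=10(1+\phi(K))$, and take $N$ from Lemma 4. For a unit vector $y=u_s\otimes x$ we have $\|y-E_Ny\|^2\le N/s^2\le1/100$. Therefore
$$\|(1-P)y\|=\|K^{1/2}y\|\le2^{-1/2}+\tfrac1{10}<1.$$
So $T_Px=P(u_{s(P)}\otimes x)$ is bounded below. It is norm-analytic in $P$, and Lemma 3 applies. ∎

## 4. Proof of (A)

By Lemma 2, $v$ is the vector bundle $q^*\mathcal E$.

If $r=\infty$, Proposition 5 gives the isomorphism
$$\mathcal E\to\mathcal G\times\mathfrak S_{sa},\qquad(Q,X)\mapsto(Q,W_Q^*XW_Q),$$
with inverse $(Q,Y)\mapsto(Q,W_QYW_Q^*)$. Both maps are analytic because $X,Y\in\mathfrak S$. If $r=1$, use $(Q,X)\mapsto(Q,\operatorname{tr}XQ)$ and (F). If $r=0$, all the spaces are points.

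Let $2\le r<\infty$. Then $\mathcal V$ contains every projection of rank $r$. Choose orthogonal subspaces $\mathbb C^r$ and $\mathbb C^{r-1}$ of $H$. Pull $v$ back along
$$\mathbb{CP}^{r-1}\to\mathcal V,\qquad\ell\mapsto P_\ell+P_{\mathbb C^{r-1}}.$$
We obtain the bundle $E$ of Hermitian endomorphisms of $\mathcal L\oplus\mathbb C^{r-1}$, where $\mathcal L$ is the tautological line bundle. As a real bundle, $E$ is the sum of $r-1$ copies of $\mathcal L$ and a trivial bundle. Its total Stiefel–Whitney class is therefore $(1+t)^{r-1}\ne1$ in $\mathbb F_2[t]/(t^r)$.

A topological trivialization of $E$ could be translated fibrewise so as to preserve the zero section. It would then preserve the mod 2 Thom class. Thom's formula $Sq\,U=w\smile U$ [MS, §8] would give $w(E)=1$, a contradiction. ∎

## 5. Sections and trivializations of the modulus

If $n\le m$, there is an isometry $J$ of $H$ with $JQ_0=V_0$. Then $Q\mapsto JQ$ is an analytic section of $q$.

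If $n=0$ or $r=0$, then $\mathcal G$ is a point and $q$ is trivial. If $r=0$, the fibre is a point too. Two cases remain.

### 5.1 The case $n=m=1$

Here $J$ is unitary. Multiplying by $J^*$, we may assume $V_0=Q_0$. Then $\mathcal V\subset1+\mathfrak S$, and $\mathcal G$ consists of all $1-P$ with $P$ a rank one projection.

Fix an orthonormal basis $(e_l)_{l\ge1}$ of $H$. For $a\in\ell^2$ define
$$X_a\xi=\sum_{i,l\ge1}a_i\xi_l\,e_{2^i3^l},\qquad\text{so that}\quad\|X_a\xi\|=\|a\|\|\xi\|.$$
Let $\xi$ be a unit vector in $\operatorname{ran}P$, with first nonzero coordinate $\xi_j$. The $j$th coordinate of $X_a\xi$ vanishes, so $|\langle X_a\xi,\xi\rangle|^2\le\|a\|^2(1-|\xi_j|^2)$. Hence
$$\|(1-P)X_aP\|_2\ge|\xi_j|\,\|a\|.$$
By (F) and Lemma 3, there is a norm-analytic family of complex linear isometries $\Gamma_P:\ell^2\to\mathfrak S_2$ with range $(1-P)\mathfrak S_2P$.

Define unitaries
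$$Y_\xi:\mathbb C\oplus\ell^2\to H,\qquad Y_\xi(c,a)=c\xi+\Gamma_P(a)\xi.$$
They satisfy $Y_{z\xi}=zY_\xi$ for $|z|=1$. Fix a unit vector $\xi_0\in\ker Q_0$ and put $Z_\xi=Y_{\xi_0}Y_\xi^*$, so that $Z_\xi\xi=\xi_0$. The map
$$V\mapsto Z_\xi VZ_\xi^*=1+Z_\xi(V-1)Z_\xi^*$$
is a bijection from $q^{-1}(1-P)$ onto $q^{-1}(Q_0)$, and it does not depend on the choice of $\xi$.

Locally we can choose $\xi=P\xi_1/\|P\xi_1\|$ for a fixed vector $\xi_1$. So this map and its inverse are jointly analytic in $P$ and $V$. This trivializes $q$.

### 5.2 The case $m=\infty$, $r>0$

We remove from each fibre the set where the Cayley transform is undefined, and show that this does not change the bundle. The idea of deleting a set by means of a non-complete norm and a fixed point equation is due to Bessaga [Be]. Analytic versions appear in [Do, AD].

Choose $J$ with range of infinite codimension. Identify the target copy of $H$ with $H\otimes\ell^2(\mathbb N_0)$ so that $J\xi=\xi\otimes e_0$. Put
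$$d=\operatorname{diag}(2^{-j})_{j\ge0},\qquad D=1\otimes d.$$
Then $D$ is positive and injective, and $DJ=J$.

**Step 1: changing the inner product.** Let
$$\mathcal S=\{T\in V_0+\mathfrak S:T^*D^2T\in\mathcal G\},$$
with projection $T\mapsto Q=T^*D^2T$. Note that $T=TQ$. We claim that
$$V\mapsto V(V^*D^2V+1-Q)^{-1/2},\qquad T\mapsto T(T^*T+1-Q)^{-1/2}$$
are inverse analytic isomorphisms between $\mathcal V$ and $\mathcal S$ over $\mathcal G$.

The operators in parentheses are positive, injective and in $1+\mathfrak S$, so they are invertible. They commute with $Q$. If $M$ is the first of them and $T=VM^{-1/2}$, then $T^*D^2T=Q$ and $T^*T+1-Q=M^{-1}$. Thus the second map sends $T$ back to $V$. The other composition is checked in the same way. Analyticity follows from Lemma 1(a).

**Step 2: deletion.** Let
$$\mathcal S^\circ=\{T\in\mathcal S:(DT+J)|_{\operatorname{ran}Q}\text{ is injective}\}.$$
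We show that $\mathcal S^\circ$ and $\mathcal S$ are analytically isomorphic over $\mathcal G$.

Fix an injective positive trace class operator $\kappa$ on $H$ with $\|\kappa\|\le1$. Define
$$w_t=\sum_{j\ge1}2^{-j}e^{-jt}e_j\quad(t\ge0),\qquad g_t=\sum_{j\ge1}e^{-jt}e_j\quad(t>0).$$
Writing $ab^*$ for the operator $\langle\cdot,b\rangle a$, put
$$R_t=\exp\big(\kappa\otimes(w_te_0^*-e_0w_t^*)\big),\qquad\widetilde R_t=\exp\big(\kappa\otimes(g_te_0^*-e_0(dw_t)^*)\big).$$
The operator $R_t$ is unitary and analytic for $t\ge0$. The operators $\widetilde R_t^{\pm1}$ are analytic into $1+\mathfrak S_1$ for $t>0$. Since $dg_t=w_t$, we have $R_tD=D\widetilde R_t$. Hence $\widetilde R_t^{\pm1}$ preserve each fibre of $\mathcal S$.

Put $J_t=R_tJ$. It has two properties:
$$\|\dot J_t\xi\|\le\|\kappa\xi\|,\qquad J_0\xi\notin\operatorname{ran}D\ \text{ for }\xi\ne0.\tag{1}$$
The first follows from Duhamel's formula for the derivative of an exponential, because $\kappa\otimes1$ commutes with the exponent and $\|\dot w_t\|^2\le\sum j^24^{-j}=20/27$. For the second, put $\nu=\|w_0\|=3^{-1/2}$. Then
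$$J_0\xi=\cos(\nu\kappa)\xi\otimes e_0+\nu^{-1}\sin(\nu\kappa)\xi\otimes w_0.$$
Here $\sin(\nu\kappa)$ is injective and $w_0\notin\operatorname{ran}d$, which proves (1).

For $S\in\mathcal S$ over $Q$ and $t\ge0$, let
$$Y=Y(t)=(DS+J_t)|_{\operatorname{ran}Q},\qquad G=Y^*Y.$$
The operator $Y$ is a compact perturbation of $2J|_{\operatorname{ran}Q}$. So $G$ is invertible on $\operatorname{ran}Q$ exactly when $Y$ is injective, and this is an open condition. When it holds, put
$$\Lambda=\kappa G^{-1/2},\qquad\theta=\|\Lambda\|_2^2>0,\qquad h(S,t)=\tfrac12\theta^{-1/2}.$$
Otherwise put $h(S,t)=0$. The function $h$ is analytic where it is positive, because there
$$\theta=\operatorname{tr}\Big(\kappa^2Q\big(Q(DS+J_t)^*(DS+J_t)Q+1-Q\big)^{-1}\Big).$$

*Claim: $h(S,\cdot)$ is $\frac12$-Lipschitz on $[0,\infty)$.*

Where $Y$ is injective, $YG^{-1/2}$ is an isometry, and (1) gives $\|\dot YG^{-1/2}\|\le\|\Lambda\|\le\theta^{1/2}$. Hence
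$$|\dot\theta|=\big|\operatorname{tr}(\Lambda G^{-1/2}\dot GG^{-1/2}\Lambda^*)\big|\le2\theta^{3/2},$$
that is, $|\partial_th|\le\frac12$.

Next suppose $Y(t_0)\xi=0$ with $\xi\ne0$. Whenever $Y(t)$ is injective, (1) gives
$$\|\kappa\xi\|=\|\Lambda G^{1/2}\xi\|\le\theta^{1/2}\|Y(t)\xi\|\le\theta^{1/2}|t-t_0|\,\|\kappa\xi\|.$$
Thus $0\le h(S,t)\le\frac12|t-t_0|$ for all $t$. The first estimate handles intervals containing no zero of $h(S,\cdot)$, and the second handles all other intervals. This proves the claim.

By the contraction principle, the equation $t=h(S,t)$ has a unique solution $t(S)\ge0$. By (1), $Y(0)$ is injective, so $h(S,0)>0$ and hence $t(S)>0$. Thus $h$ is analytic near $(S,t(S))$, and $\partial_t(t-h)\ge\frac12$ there. Apply the analytic implicit function theorem to a local extension of $t-h$. Together with uniqueness of the fixed point, it shows that $t(S)$ is analytic.

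For $T\in\mathcal S^\circ$, define $\tau(T)>0$ by the formula for $h$, using $(DT+J)|_{\operatorname{ran}Q}$ in place of $Y$. This function is analytic. If $T\in\mathcal S$ and $S=\widetilde R_tT$ with $t>0$, then
$$DS+J_t=R_t(DT+J).$$
So $h(S,t)>0$ exactly when $T\in\mathcal S^\circ$, and in that case $h(S,t)=\tau(T)$. Consequently
$$\mathcal S^\circ\to\mathcal S,\quad T\mapsto\widetilde R_{\tau(T)}T,\qquad\qquad\mathcal S\to\mathcal S^\circ,\quad S\mapsto\widetilde R_{t(S)}^{-1}S$$
are inverse analytic maps over $\mathcal G$.

**Step 3: the Cayley transform.** Put $Q^\sharp=1-JQJ^*$, which commutes with $D$. We identify $\mathcal S^\circ$ with
$$\mathcal F=\{(Q,x,y):Q\in\mathcal G,\ x\in Q\mathfrak S_{sa}Q,\ y\in Q^\sharp\mathfrak SQ\}.$$

Write $T\in\mathcal S$ as $Ja+b$, where $a=QJ^*T\in Q+Q\mathfrak SQ$ and $b=Q^\sharp T\in Q^\sharp\mathfrak SQ$. The equation $T^*D^2T=Q$ becomes
$$a^*a+b^*D^2b=Q.\tag{2}$$
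For $\xi\in\operatorname{ran}Q$, the vector $(DT+J)\xi$ is the orthogonal sum of $J(1+a)\xi$ and $Db\xi$. By (2), $a\xi=-\xi$ forces $Db\xi=0$. Hence $T\in\mathcal S^\circ$ exactly when $1+a$ is injective. Since $a-Q$ is compact, this means that $1+a$ is invertible.

For such $T$, put $c=(Q-a)(1+a)^{-1}$ and $y=b(1+a)^{-1}$. Since
$$\operatorname{Re}c=(1+a^*)^{-1}(Q-a^*a)(1+a)^{-1},$$
equation (2) is equivalent to $\operatorname{Re}c=y^*D^2y$. We send $T$ to $(Q,\operatorname{Im}c,y)\in\mathcal F$.

Conversely, given $(Q,x,y)\in\mathcal F$, put $c=y^*D^2y+ix$. Then $\operatorname{Re}c\ge0$, so $1+c$ is invertible. Solving for $a$ and $b$ gives $a=(Q-c)(1+c)^{-1}$ and $b=2y(1+c)^{-1}$, with $1+a=(1+Q)(1+c)^{-1}$ invertible. The inverse map is therefore
$$T=JQ+2(y-Jc)(1+c)^{-1}.$$
Both maps are analytic.

**Step 4: trivializing $\mathcal F$.** Suppose $r=\infty$. Proposition 5 applies to $Q$. It also applies to $Q^\sharp$, which is a compact perturbation of the infinite rank projection $1-V_0V_0^*$. The map
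$$(Q,x,y)\mapsto(Q,\ W_Q^*xW_Q,\ W_{Q^\sharp}^*\,yW_Q)$$
is an analytic isomorphism $\mathcal F\to\mathcal G\times(\mathfrak S_{sa}\oplus\mathfrak S)$.

Suppose $0<r<\infty$. By (F) and the identities $x=xQ$ and $y=yQ$, we may use the Hilbert–Schmidt norm on $x$ and $y$ without changing the analytic structure. The fibre of $\mathcal F$ is then the range of the orthogonal projection
$$\Pi_Q(x,y)=(Q(\operatorname{Re}x)Q,\ Q^\sharp yQ)$$
on the real Hilbert space $\mathfrak S_2\oplus\mathfrak S_2$.

For $\eta$ in the closed real span of $e_1,e_2,\dots$, put $T_Q\eta=(0,\ \xi\mapsto Q\xi\otimes\eta)$. This lies in $\operatorname{ran}\Pi_Q$ and has norm $\sqrt r\,\|\eta\|$. Lemma 3 gives $\mathcal F\cong\mathcal G\times\ell^2_{\mathbb R}$.

The chain $\mathcal V\cong\mathcal S\cong\mathcal S^\circ\cong\mathcal F$ now trivializes $q$. This completes the proof of the positive assertions in (B), (C) and (D).

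## 6. Obstructions

In this section $m<\infty$, and hence $r=\infty$.

### 6.1 There is no continuous section if $n>m$

Let $H'$ be the sum of $\operatorname{ran}Q_0$ and an $(m+1)$-dimensional subspace of $\ker Q_0$. Embed $\mathbb C^{m+2}\otimes\mathbb C^{m+1}$ in $H'$. For $\ell\in\mathbb{CP}^{m+1}$, let $Q_\ell$ be the projection onto $H'\ominus(\ell\otimes\mathbb C^{m+1})$. This is a continuous family in $\mathcal G$.

Suppose $\beta$ is a continuous section of $q$. The operators $\beta(Q_\ell)|_{H'}:H'\to H$ are compact perturbations of $V_0|_{H'}$, which is Fredholm of index $1$. Their kernels form the bundle $\mathcal L^{\oplus(m+1)}$, so their cokernels form a bundle $\eta$ of rank $m$.

The straight line homotopy to $V_0|_{H'}$ consists of Fredholm operators. By homotopy invariance of the index bundle [At, Appendix], $(m+1)[\mathcal L]-[\eta]=1$ in $K(\mathbb{CP}^{m+1})$. Hence
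$$c_{m+1}(\eta)=c_1(\mathcal L)^{m+1}\ne0,$$
which is impossible for a bundle of rank $m$. This proves (B).

### 6.2 A cohomology class of the fibre

From now on cohomology has coefficients in $\mathbb F_2$. For $z\in S^1$ and a line $\lambda\subset H$, put $\rho(z,\lambda)=1+(z-1)P_\lambda$. Let $\sigma\in H^1(S^1)$ and $x\in H^2(\mathbb P(H))$ be the generators. Recall that $\mathbb{CP}^\infty\to\mathbb P(H)$ is a weak equivalence.

We use two classical results.

1. The inclusion of $U(\infty)=\bigcup U(N)$ in the group $U_{\mathcal K}$ of unitaries in $1+\mathcal K$ is a homotopy equivalence [Pa].
2. The ring $H^*(U(\infty))$ is an exterior algebra on classes $u_j$ ($j\ge0$) of degree $2j+1$, the suspensions of the Chern classes $c_{j+1}$. They satisfy
$$\rho^*u_j=\sigma x^j,\qquad Sq^{2i}u_j=\binom jiu_{i+j},\qquad Sq^{2i+1}u_j=0.$$
The quotient map identifies $H^*(U(\infty)/U(m))$ with the subalgebra generated by the $u_j$ with $j\ge m$. See [BS] and [SE, Ch. IV].

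Let $F=q^{-1}(Q_0)$. Define $g_0:S^1\times\mathbb P(H)\to F$ by $g_0(z,\lambda)=\rho(z,\lambda)V_0$.

**Lemma 6.** *If $j\ge m$ is a power of $2$, there is $y\in H^{2j+1}(F)$ with $g_0^*y=\sigma x^j$ and $Sq^iy=0$ for $0<i<2j$.*

*Proof.* The space $F$ includes continuously in $F_{\mathcal K}=\{V\in V_0+\mathcal K:V^*V=Q_0\}$. So it suffices to find the class on $F_{\mathcal K}$.

By invariance of the index, every $V\in F_{\mathcal K}$ has range of codimension $m$. The unitaries $U$ with $UV_0=V$ all lie in $U_{\mathcal K}$, and they correspond to orthonormal bases of $(\operatorname{ran}V)^\perp$. Thus $U_{\mathcal K}\to F_{\mathcal K}$, $U\mapsto UV_0$, is the frame bundle of the cokernel bundle. In particular it is a principal $U(m)$-bundle.

Choose an orthonormal basis of $H$ whose first $m$ vectors span $(\operatorname{ran}V_0)^\perp$. By result 1 and the homotopy exact sequences, $U(\infty)/U(m)\to F_{\mathcal K}$ is a weak equivalence. Let $y$ correspond to $u_j$. Since $\binom ji$ is even for $0<i<j$, result 2 gives both properties. ∎

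In particular $F$ is not contractible, which completes (D).

### 6.3 Completion of (C)

Let $n\ge1$ and $(n,m)\ne(1,1)$. Suppose that $q$ is fibre homotopy trivial. Then it has a continuous section, so $n\le m$ by (B), and hence $m\ge2$. Fibre homotopy triviality also gives a continuous map $\psi:\mathcal V\to F$ whose restriction to $F$ is homotopic to the identity.

Choose a line $\ell_0\subset\ker Q_0$ and put $H'=\operatorname{ran}Q_0\oplus\ell_0$. Let $J$ be an isometry with $JQ_0=V_0$. The subspace $JH'$ has codimension $m-1\ge1$, so there is a line $\lambda_0\perp JH'$. Define the continuous map
$$g:S^1\times\mathbb P(H)\times\mathbb P(H')\to\mathcal V,\qquad g(z,\lambda,\ell)=\rho(z,\lambda)\,J\,(P_{H'}-P_\ell).$$

Let $t$ generate $H^2(\mathbb P(H'))$, and take $j$ and $y$ as in Lemma 6. By the Künneth formula,
$$(\psi g)^*y=\sigma f(x,t)$$
for a homogeneous polynomial $f\in\mathbb F_2[x,t]$ of degree $j$.

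On the subspace $\ell=\ell_0$, the map $g$ equals $g_0$. On each of the subspaces $\lambda=\lambda_0$ and $\lambda=J\ell$, it is independent of $z$. Therefore
$$f(x,0)=x^j,\qquad f(0,t)=0,\qquad f(t,t)=0.\tag{3}$$
By Lemma 6, $Sq^if=0$ for $0<i<2j$. So the total square of $f$ is $f+f^2$, that is,
$$f(x+x^2,t+t^2)=f(x,t)+f(x,t)^2.\tag{4}$$

Equation (4) is additive in $f$, and it holds for $x^j$ because $j$ is a power of $2$. Hence it holds for $f_1=f-x^j$. By (3), $f_1$ is nonzero and divisible by $xt$.

Let $x^{j-i}t^i$ be the term of $f_1$ of lowest degree in $t$, so that $0<i<j$. Comparing the coefficients of $t^i$ in (4) for $f_1$ gives
$$(x+x^2)^{j-i}=x^{j-i},$$
which is false. This proves (C) and completes the proof of the theorem. ∎

## References

[AD] D. Azagra, T. Dobrowolski, *Real-analytic negligibility of points and subspaces in Banach spaces, with applications*, Canad. Math. Bull. 45 (2002).

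[At] M. F. Atiyah, *K-Theory*, Benjamin, 1967.

[Be] C. Bessaga, *Every infinite-dimensional Hilbert space is diffeomorphic with its unit sphere*, Bull. Acad. Polon. Sci. 14 (1966), 27–31.

[BS] A. Borel, J.-P. Serre, *Groupes de Lie et puissances réduites de Steenrod*, Amer. J. Math. 75 (1953), 409–448.

[Ch] E. Chiumiento, *Geometry of $\mathcal J$-Stiefel manifolds*, Proc. Amer. Math. Soc. 138 (2010), 341–353.

[CM] E. Chiumiento, P. Massey, *Geometric approach to the Moore–Penrose inverse and the polar decomposition of perturbations by operator ideals*, arXiv:2312.02693.

[CMM] G. Corach, A. Maestripieri, M. Mbekhta, *Metric and homogeneous structure of closed range operators*, J. Operator Theory 61 (2009), 171–190.

[Do] T. Dobrowolski, *Every infinite-dimensional Hilbert space is real-analytically isomorphic with its unit sphere*, J. Funct. Anal. 134 (1995), 350–362.

[GL] Y. Gordon, D. R. Lewis, *Absolutely summing operators and local unconditional structures*, Acta Math. 133 (1974), 27–48.

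[Ka] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.

[Ku] N. H. Kuiper, *The homotopy type of the unitary group of Hilbert space*, Topology 3 (1965), 19–30.

[MS] J. Milnor, J. Stasheff, *Characteristic Classes*, Princeton Univ. Press, 1974.

[Pa] R. S. Palais, *On the homotopy type of certain groups of operators*, Topology 3 (1965), 271–279.

[PS] I. Patyi, S. B. Simon, *On real analytic Banach manifolds*, arXiv:0810.0206.

[SE] N. E. Steenrod, D. B. A. Epstein, *Cohomology Operations*, Princeton Univ. Press, 1962.
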